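\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{euscript}
\usepackage[margin=3cm]{geometry}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{exa*}{Example}

\DeclareMathSymbol\DDelta\mathord{bbold}{"01}
\def\on{\operatorname}
\def\op{{\on{op}}}
\def\id{\on{id}}
\def\Fun{\on{Fun}}
\def\Sec{\on{Sec}}
\def\map{\on{map}}
\def\Ch{\on{Ch}}
\def\C{\on{C}}
\def\N{\on{N}}
\def\L{\on{L}}
\def\NN{{\mathbb{N}}}
\def\St{{\EuScript S}t}
\def\A{{\EuScript A}}
\def\B{{\EuScript B}}
\def\D{{\EuScript D}}
\def\K{{\EuScript K}}
\def\X{{\EuScript X}}
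\def\Y{{\EuScript Y}}
\def\Cc{{\EuScript C}}
\def\Gc{{\EuScript G}}
\def\Lc{{\EuScript L}}
\def\Nc{{\EuScript N}}
\def\lra{\longrightarrow}
\def\lla{\longleftarrow}
\def\llra{\longleftrightarrow}
\setlist[enumerate,1]{label=(\arabic*)}

\title{A short proof of the categorified Dold-Kan correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dyckerhoff's categorified Dold-Kan correspondence, including the
identification of the inverse with his categorified nerve. Instead of constructing the unit of the
correspondence, we define its graph and show, by looking only at normalized chains, that both
projections are equivalences. The proof needs neither an $(\infty,2)$-categorical Grothendieck
construction nor a projector onto normalized chains.
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Dold and Kan \cite{dold,kan}, a simplicial abelian group can be reconstructed from
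its normalized chains, the simplices whose faces all vanish except possibly the zeroth. Dyckerhoff
\cite{dyck} showed that this remains true when abelian groups are replaced by stable
$\infty$-categories, provided that simplicial objects keep track of the pointwise order on monotone
maps.

\begin{thm*}[Dyckerhoff]
The categorified normalized chains functor $\Cc$ and the categorified Dold-Kan nerve $\Nc$ are
mutually inverse equivalences between the $\infty$-categories of $2$-simplicial stable
$\infty$-categories and of connective chain complexes of stable $\infty$-categories.
\end{thm*}

We give a simpler proof of this theorem. The categories and both functors are those of
\cite{dyck}; they are recalled in \S\ref{sec:cat}, where the result is stated as Theorem
\ref{thm:main}.

The difficult half is $\Nc \circ \Cc \simeq \id$. For abelian groups, the unit sends an $n$-simplex
$a$ to the family $\{\rho(\sigma^*a)\}$, where $\sigma$ runs over the simplices of $\Delta^n$ and
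$\rho$ projects onto normalized chains along degenerate ones. For stable $\infty$-categories,
$\rho$ becomes an iterated cofiber. One then has to choose these cofibers coherently and prove that
they satisfy the exactness conditions defining the nerve.

Both tasks can be avoided. Given a $2$-simplicial object $\A_\bullet$, we consider triples
consisting of a simplex $a$ of $\A_\bullet$, a simplex $X$ of $\Nc\Cc(\A_\bullet)$, and a map of
diagrams $\{\sigma^*a\} \to \{X_\sigma\}$ whose fibers are built from degenerate simplices. These
triples form a $2$-simplicial object $\Gc(\A_\bullet)$, which by its definition has two projections
\[
  \A_\bullet \lla \Gc(\A_\bullet) \lra \Nc\Cc(\A_\bullet).
\]
Since $\Cc$ is conservative, we may test both of them on normalized chains. For normalized $a$
there are no cofibers to form: $X$ is obtained from $\{\sigma^*a\}$ by keeping $a$ and $d_0a$ and
replacing every other entry by zero.

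\begin{exa*}
In a triple lying over an arbitrary $a \in \A_1$, we must have $X_0 \simeq d_1a$ and
$X_1 \simeq d_0a$, and $X_{01}$ must be the cofiber of $s_0d_1a \to a$. The proof only meets the
case $d_1a \simeq 0$, in which $X_{01} \simeq a$.
\end{exa*}

The argument is related to earlier work as follows.
\begin{enumerate}[label=(\Roman*)]
\item The proof in \cite[\S 4.2]{dyck} connects $\id$ to $\Nc \circ \Cc$ by four natural
  transformations. It uses a lax Grothendieck construction over the scaled nerve of the simplex
  $2$-category, a construction whose theory is the subject of the separate paper \cite{ads}. It
  also uses a second model of the nerve, a cubical formula for $\rho$, and a computation with cubes
  showing that this formula produces simplices of the nerve. None of these is needed here. Our only
  fibrations lie over the poset $\NN$, and the general facts from \cite{htt,ha} that we use about
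  them are listed in \S\ref{sec:groth}.
\item Several ideas are taken from \cite{dyck}: the computation of $\Cc \circ \Nc$, the
  conservativity of $\Cc$ and its use in recognizing the unit as an equivalence, and the use of
  maps out of the diagram $\{\sigma^*a\}$, which appear there in a mapping cylinder. We prove all
  the statements that we need. The new points are to define $\Gc$ by a congruence modulo
  degenerate simplices, and to obtain the \emph{existence} of the unit from conservativity as well.
\item Our proof of conservativity combines the classical filtration by kernels of face maps
  (cf.\ \cite[III.2]{gj}) with the well-known five lemma for recollements
  (cf.\ \cite[Proposition 8]{bg}). We check the latter on mapping spectra, in place of the
  reconstruction from a gluing functor in \cite[\S 4.2.3]{dyck}.
\item The correspondence is reviewed in \cite[\S 3.2]{cdw}. Heine uses it as a step towards a
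  duplicial version \cite{heine1}, on which his paracyclic version \cite{heine2} builds. We know of
  no earlier proof by a method other than that of \cite{dyck}.
\end{enumerate}

\section{The classical Dold-Kan correspondence}\label{sec:classical}

We first show how the argument runs for abelian groups. This section is only a guide and is not
used later.

For a simplicial abelian group $A_\bullet$, let
$\overline{A}_n = \bigcap_{i \ge 1} \ker(d_i)$, let $\C(A_\bullet) = (\overline{A}_\bullet,d_0)$,
and let $D_n \subset A_n$ be spanned by the degenerate simplices. For a complex $B_\bullet$, an
$n$-simplex of the nerve $\N(B_\bullet)$ is a family of elements $x_\sigma \in B_k$, indexed by
monotone maps $\sigma: [k] \to [n]$, which vanishes on degenerate $\sigma$ and satisfies
$dx_\sigma = \sum_i (-1)^i x_{\sigma\partial_i}$. We take three elementary facts for granted:
\begin{enumerate}
\item the simplex $x$ is normalized if and only if $x_\sigma = 0$ for all
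  $\sigma \ne \id, \partial_0$, and $x \mapsto x_{\id}$ is an isomorphism
  $\C\N(B_\bullet) \cong B_\bullet$;
\item $\overline{A}_n \cap D_n = 0$;
\item the functor $\C$ reflects isomorphisms.
\end{enumerate}
Consider the simplicial subgroup $G_\bullet \subset A_\bullet \times \N\C(A_\bullet)$ given by
\begin{equation}\label{eq:graph}
  G_n = \{ (a,x) \;|\; \sigma^*a - x_\sigma \in D_k \text{ for all } \sigma: [k] \to [n] \}.
\end{equation}
If $(a,x)$ is normalized, then (2) forces $x_{\id} = a$, and this determines $x$ by (1).
Conversely, for $a \in \overline{A}_n$, the normalized simplex $x$ with $x_{\id} = a$ and
$x_{\partial_0} = d_0a$ satisfies \eqref{eq:graph}, because every other $\sigma^*a$ is zero or
degenerate. So both projections from $G_\bullet$ are isomorphisms on normalized chains. By (3), they
are isomorphisms, and $A_\bullet \cong \N\C(A_\bullet)$.

\section{The categorified Dold-Kan correspondence}\label{sec:cat}

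\subsection{Basic definitions}

An $\infty$-category is a quasi-category, and posets are identified with their nerves. Stable
subcategories are understood to be full and closed under equivalences. We write $\map(x,y)$ for
mapping spectra in a stable $\infty$-category.

\subsubsection{$2$-simplicial objects}

Let $\DDelta$ be the $2$-category of the ordinals $[n]$, $n \ge 0$, where $\DDelta([k],[n])$ is the
set of monotone maps with the pointwise order. A \emph{$2$-simplicial stable $\infty$-category}
$\A_\bullet$ consists of stable $\infty$-categories $\A_n$ and maps of simplicial sets
\begin{equation}\label{eq:action}
  \DDelta([k],[n]) \times \A_n \lra \A_k, \quad (\sigma,a) \mapsto \sigma^*a,
\end{equation}
which are strictly associative and unital, and such that each $\sigma^*$ is exact. A morphism is a
sequence of exact functors commuting strictly with \eqref{eq:action}. This defines the category
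$\St_{\DDelta}$. A sequence of stable subcategories of the $\A_n$ that is preserved by all functors
$\sigma^*$ is again an object of $\St_{\DDelta}$, since the subcategories are full.

Let $1 \le i \le n$, and let $\varsigma: [n] \to [n-1]$ be the surjection identifying $i-1$ and
$i$. Then $\varsigma\partial_{i-1} = \id = \varsigma\partial_i$ and
$\partial_i\varsigma \le \id \le \partial_{i-1}\varsigma$. These relations are adjunctions in
$\DDelta$, as the triangle identities are automatic in posets. They induce adjunctions
$d_{i-1} \dashv s_{i-1} \dashv d_i$ on $\A_\bullet$, in which the counit of the first and the unit
of the second are identities. Thus, for $a \in \A_n$ and $z \in \A_{n-1}$, the face functors induce
equivalences
\begin{equation}\label{eq:adj}
\begin{aligned}
  d_i &: \map(s_{i-1}z,a) \overset{\simeq}{\lra} \map(z,d_ia),\\
  d_{i-1} &: \map(a,s_{i-1}z) \overset{\simeq}{\lra} \map(d_{i-1}a,z).
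\end{aligned}
\end{equation}

\subsubsection{Chain complexes}

Let $\NN$ be the poset $\{0 < 1 < \cdots\}$. A \emph{tower} is a sequence
\[
  \B_0 \overset{d}{\lla} \B_1 \overset{d}{\lla} \B_2 \overset{d}{\lla} \cdots
\]
of stable $\infty$-categories and exact functors. A morphism of towers is a sequence of exact
functors commuting strictly with $d$. A tower is a \emph{connective chain complex}, or simply a
complex, if $d^2$ sends every object to a zero object. The complexes span a full subcategory
$\Ch_{\ge 0}(\St)$ of the category of towers.

\subsubsection{Localization}

A morphism of $2$-simplicial objects or of towers is a \emph{weak equivalence} if it is an
equivalence in each degree. We write $\L\St_{\DDelta}$ and $\L\Ch_{\ge 0}(\St)$ for the
$\infty$-categories obtained by inverting weak equivalences, in a suitably large universe. By the
universal property, functors that preserve weak equivalences descend to these localizations, and
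natural weak equivalences between such functors descend to natural equivalences.

\subsection{Statement of the theorem}

\begin{thm}[\cite{dyck}]\label{thm:main}
The functors $\Cc$ and $\Nc$ of Definitions \ref{def:C} and \ref{def:N} induce mutually inverse
equivalences of $\infty$-categories
\[
  \Cc: \L\St_{\DDelta} \overset{\simeq}{\llra} \L\Ch_{\ge 0}(\St) : \Nc.
\]
\end{thm}

\subsection{The Grothendieck construction over $\NN$}\label{sec:groth}

Let $F$ be a functor from $\NN^{\op}$ to simplicial sets, with transition maps $d$. An $m$-simplex
of the simplicial set $\chi(F)$ is a chain $k_0 \le \dots \le k_m$ in $\NN$ together with maps
$x_I: \Delta^I \to F_{k_{\min I}}$, for $\emptyset \ne I \subset [m]$, such that
\[
  x_J|\Delta^I = d^{\,k_{\min I} - k_{\min J}} \circ x_I \quad \text{for } I \subset J.
\]
This is the contravariant form of Lurie's relative nerve \cite[3.2.5.2]{htt}. It has a projection
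$\pi: \chi(F) \to \NN$. For a simplicial set $K$, regarded as a constant diagram, the definition
gives a natural isomorphism over $\NN$
\begin{equation}\label{eq:product}
  \chi(F \times K) \cong \chi(F) \times K.
\end{equation}

Now let $\B_\bullet$ be a tower and $P$ a poset with a monotone map $P \to \NN$. We write
\[
  \Sec(P,\B_\bullet) = \Fun_{\NN}(P,\chi(\B_\bullet))
\]
for the $\infty$-category of maps over $\NN$. We call its objects \emph{sections} and denote the
value of a section $X$ at $\sigma \in P$ by $X_\sigma$. We use the following standard facts, some
of which are dual to the cited statements.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The map $\pi$ is a Cartesian fibration with fibers $\B_k$. An edge from
  $x \in \B_k$ to $y \in \B_l$ is a morphism $x \to d^{l-k}y$ in $\B_k$, and it is Cartesian
  exactly when this morphism is an equivalence \cite[3.2.5.21]{htt}.
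\item\label{S2} A finite cone in $\chi(\B_\bullet)$ with apex in $\B_k$ is a $\pi$-limit diagram if
  and only if its Cartesian transport to $\B_k$ is a limit diagram
  \cite[4.3.1.9, 4.3.1.10]{htt}. This uses the exactness of $d$.
\item\label{S3} Finite limits and colimits of sections exist and are computed pointwise, so that
  $\Sec(P,\B_\bullet)$ is stable (\cite[5.1.2.2]{htt} for colimits; \ref{S2} and
  \cite[3.2.2.9]{ha} for limits). A weak equivalence of towers induces an equivalence on $\chi$
  \cite[3.3.1.5]{htt}, and hence on sections.
\item\label{S4} Let $Q \subset P$ carry the induced order. Suppose that, for every section over $Q$
  and every $\sigma \in P$, the diagram indexed by $\{\tau \in Q \;|\; \tau \ge \sigma\}$ has a
  $\pi$-limit over the image of $\sigma$ in $\NN$. Then restriction is a trivial Kan fibration from
  the full subcategory of $\pi$-right Kan extensions in $\Sec(P,\B_\bullet)$ to
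  $\Sec(Q,\B_\bullet)$. The dual statement holds for $\pi$-left Kan extensions
  \cite[4.3.2.15]{htt}.
\end{enumerate}

A section is \emph{Cartesian} if it sends all edges to Cartesian edges. It is \emph{supported on}
$Q \subset P$ if its values outside $Q$ are zero objects. A morphism of sections $\phi: Y \to X$ is
a \emph{truncation to $Q$} if $X$ is supported on $Q$ and $\phi_\sigma$ is an equivalence for all
$\sigma \in Q$. The truncations to $Q$ span a full subcategory of
$\Fun(\Delta^1,\Sec(P,\B_\bullet))$.

\begin{lem}\label{lem:ext}
The following functors are trivial Kan fibrations:
\begin{enumerate}
\item\label{ext:cart} if $P$ has a greatest element $t$, lying over $n$, evaluation at $t$, from
  Cartesian sections to $\B_n$;
\item\label{ext:zero} if $Q \subset P$ is downward closed or upward closed, restriction, from
  sections supported on $Q$ to $\Sec(Q,\B_\bullet)$;
\item\label{ext:trunc} if $Q \subset P$ is downward closed, the functor $(Y \to X) \mapsto Y$, from
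  truncations to $Q$ to $\Sec(P,\B_\bullet)$.
\end{enumerate}
\end{lem}
\begin{proof}
All three follow from \ref{S4}. For \ref{ext:cart}, the Cartesian sections are the $\pi$-right Kan
extensions from $\{t\}$, and these exist by \ref{S1}.

For \ref{ext:zero}, note that $d$ preserves zero objects. So by \ref{S1}, an object of
$\chi(\B_\bullet)$ is $\pi$-final if and only if it is zero in its fiber, and the same holds for
$\pi$-initial objects. If $Q$ is downward closed, no element of $Q$ lies above an element outside
$Q$. Hence $\pi$-right Kan extensions from $Q$ exist and are the sections supported on $Q$. If $Q$
is upward closed, use left Kan extensions instead.

For \ref{ext:trunc}, regard a morphism of sections as a section over $P \times [1]$. It is a
truncation if and only if it is supported on the downward closed subset
$P' = (P \times \{0\}) \cup (Q \times \{1\})$ and inverts the edges $(\sigma,0) \to (\sigma,1)$ for
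$\sigma \in Q$. The element $(\sigma,0)$ is the greatest element of $P \times \{0\}$ below
$(\sigma,1)$, and both lie over the same integer. Therefore $\pi$-left Kan extensions from
$P \times \{0\}$ to $P'$ exist and are the sections that invert these edges. The functor in question
is thus a composite of two trivial Kan fibrations: restriction to $P'$, by \ref{ext:zero}, followed
by restriction to $P \times \{0\}$, by \ref{S4}.
\end{proof}

\subsection{The normalized chains functor $\Cc$}

\begin{defi}\label{def:C}
For $\A_\bullet \in \St_{\DDelta}$, let $\overline{\A}_n \subset \A_n$ be the stable subcategory of
objects $a$ with $d_ia \simeq 0$ for $1 \le i \le n$. We set
$\Cc(\A_\bullet) = (\overline{\A}_\bullet, d_0)$.
\end{defi}

The identities $d_id_0 = d_0d_{i+1}$, $i \ge 0$, show that this is a complex. Since equivalences
preserve and reflect zero objects, $\Cc$ preserves weak equivalences.

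Let $\D_n \subset \A_n$ be the smallest stable subcategory containing the images of
$s_0,\dots,s_{n-1}$. In particular, $\D_0$ consists of the zero objects. Morphisms in
$\St_{\DDelta}$ preserve these subcategories.

\begin{lem}\label{lem:orth}
For $x \in \D_n$ and $a \in \overline{\A}_n$, we have $\map(x,a) \simeq 0$. In particular, every
object of $\overline{\A}_n \cap \D_n$ is zero.
\end{lem}
\begin{proof}
The objects $x$ with $\map(x,a) \simeq 0$ form a stable subcategory. By \eqref{eq:adj}, it contains
the image of $s_{i-1}$ for $1 \le i \le n$.
\end{proof}

\subsection{The nerve $\Nc$}

Let $\NN_{/[n]}$ be the set of all monotone maps $\sigma: [k] \to [n]$, $k \ge 0$. For
$\sigma: [k] \to [n]$ and $\tau: [l] \to [n]$, we put
\[
  \sigma \le \tau \quad \text{if $k \le l$ and $\sigma(i) \le \tau(i+l-k)$ for all $i \in [k]$.}
\]
This is a poset over $\NN$ via $\sigma \mapsto k$. The second condition says that
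$\sigma \le \tau\partial_0^{l-k}$ in $\DDelta([k],[n])$, so that
\begin{equation}\label{eq:rep}
  \NN_{/[n]} \cong \chi\big(k \mapsto \DDelta([k],[n])\big),
\end{equation}
where the transition maps are given by precomposition with $\partial_0$. For a tower $\B_\bullet$,
we set
\[
  \Lc(\B_\bullet)_n = \Sec(\NN_{/[n]},\B_\bullet).
\]
The composition maps $\NN_{/[m]} \times \DDelta([m],[n]) \to \NN_{/[n]}$ are monotone and lie over
$\NN$. They make $\Lc(\B_\bullet)$ an object of $\St_{\DDelta}$, with
$(\alpha^*X)_\sigma = X_{\alpha\sigma}$.

For $k \ge 1$ and $j = (j_1,\dots,j_k) \in [1]^k$, define $f_j: [k] \to [k]$ by $f_j(0) = 0$ and
$f_j(i) = i-1+j_i$ for $i \ge 1$. A simplex $\sigma: [k] \to [n]$ then determines a cube
\[
  q_\sigma: [1] \times [1]^k \lra \NN_{/[n]}, \qquad
  q_\sigma(0,j) = \sigma f_j\partial_0, \quad q_\sigma(1,j) = \sigma f_j.
\]

\begin{defi}[{\cite[\S 3.5]{dyck}}]\label{def:N}
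For a complex $\B_\bullet$, let $\Nc(\B_\bullet)_n \subset \Lc(\B_\bullet)_n$ be the full
subcategory of sections $X$ such that
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} $X_\sigma \simeq 0$ whenever $\sigma$ is degenerate, that is, not injective;
\item\label{N2} $X \circ q_\sigma$ is a $\pi$-limit diagram whenever $\sigma: [k] \to [n]$ is
  nondegenerate and $k \ge 1$.
\end{enumerate}
\end{defi}

We check that this defines a functor to $\St_{\DDelta}$. For any $\sigma: [k] \to [n]$ with
$k \ge 1$, Cartesian transport turns $X \circ q_\sigma$ into a cube in $\B_{k-1}$, whose edges in
the first direction are
\begin{equation}\label{eq:edges}
  X_{\sigma f_j\partial_0} \lra dX_{\sigma f_j}, \qquad j \in [1]^k.
\end{equation}
Let $T_\sigma(X)$ be its total fiber. By \ref{S2}, condition \ref{N2} says that
$T_\sigma(X) \simeq 0$. As $T_\sigma$ is exact, $\Nc(\B_\bullet)_n$ is a stable subcategory.
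If $\sigma(i-1) = \sigma(i)$, then $q_\sigma$ does not depend on $j_i$, so that
$T_\sigma(X) \simeq 0$ for every $X$. We may therefore drop the word ``nondegenerate'' from
\ref{N2}. Since $T_\sigma(\alpha^*X) \simeq T_{\alpha\sigma}(X)$, and since $\alpha\sigma$ is
degenerate whenever $\sigma$ is, both conditions are preserved by all $\alpha^*$. Finally, the
conditions are preserved by morphisms of complexes and reflected by weak equivalences. Together with
\ref{S3}, this shows that $\Nc$ is a functor which preserves weak equivalences.

\section{Proof of Theorem \ref{thm:main}}

Fix $n \ge 0$. We single out three subsets of $\NN_{/[n]}$:
\begin{itemize}
\item the horn $H$, consisting of the maps that factor through some $\partial_i$ with $i \ge 1$,
  that is, whose image does not contain $\{1,\dots,n\}$;
\item the edge $E = \{\partial_0 < \id\}$, to be read as $\{\id\}$ when $n = 0$;
\item the downward closed subset $Q = \{\sigma \;|\; \sigma \le \id\}$, which contains $E$.
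\end{itemize}

\begin{lem}\label{lem:poset}
\leavevmode
\begin{enumerate}
\item\label{poset:1} A simplex lies outside $E$ if and only if it is degenerate or lies in $H$.
\item\label{poset:2} We have $Q \setminus E \subset H$.
\item\label{poset:3} The subset $E$ is upward closed in $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
The injective maps whose image contains $\{1,\dots,n\}$ are exactly the elements of $E$, which gives
\ref{poset:1}. For $n = 0$ we have $Q = E$, so assume $n \ge 1$, and let $\sigma: [k] \to [n]$ lie
in $Q \setminus H$. Then either $k = n-1$ and $\sigma = \partial_0$, or $k = n$. In the second case
$\sigma(0) = 0$, so $\sigma$ is surjective and equals $\id$. This proves \ref{poset:2}. If
$\partial_0 \le \sigma \le \id$, then the last $n$ values of $\sigma$ are $1,\dots,n$. So
$\sigma \in Q \setminus H$, and \ref{poset:3} follows from \ref{poset:2}.
\end{proof}

\subsection{The equivalence $\Cc \circ \Nc \simeq \id$}

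\begin{prop}\label{prop:CN}
Let $\B_\bullet$ be a complex. A section $X \in \Lc(\B_\bullet)_n$ belongs to
$\Cc\Nc(\B_\bullet)_n$ if and only if it is supported on $E$ and $X|E$ is Cartesian. The functor
\[
  \Cc\Nc(\B_\bullet)_n \lra \B_n, \quad X \mapsto X_{\id}
\]
is an equivalence.
\end{prop}
\begin{proof}
We have $d_iX \simeq 0$ for all $i \ge 1$ if and only if $X$ vanishes on $H$. By Lemma
\ref{lem:poset}\ref{poset:1}, this condition and \ref{N1} together say that $X$ is supported on $E$.
Assume that this is the case, and consider \ref{N2}. It is vacuous for $n = 0$, so let $n \ge 1$.
There are three kinds of nondegenerate simplices $\sigma$.
\begin{itemize}
\item If $\sigma \in H$, then the whole cube $q_\sigma$ lies in $H$, so $T_\sigma(X) \simeq 0$.
\item If $\sigma = \id$, then both ends of \eqref{eq:edges} vanish unless $j = (1,\dots,1)$. So
  $T_{\id}(X)$ is a shift of the fiber of $X_{\partial_0} \to dX_{\id}$, and it vanishes if and only
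  if $X|E$ is Cartesian.
\item If $\sigma = \partial_0$ and $n \ge 2$, then the only object in \eqref{eq:edges} that can be
  nonzero is $dX_{\partial_0}$. When $X|E$ is Cartesian, this object is $d^2X_{\id} \simeq 0$.
\end{itemize}
This proves the first assertion. For the second, restrict in three steps along
$\NN_{/[n]} \supset Q \supset E \supset \{\id\}$. The first two steps are trivial Kan fibrations by
Lemmas \ref{lem:ext}\ref{ext:zero} and \ref{lem:poset}\ref{poset:3}, and the last is one by Lemma
\ref{lem:ext}\ref{ext:cart}.
\end{proof}

\begin{cor}\label{cor:CN}
There are weak equivalences of complexes
$\B_\bullet \to \Gamma(\B_\bullet) \leftarrow \Cc\Nc(\B_\bullet)$, natural in $\B_\bullet$.
\end{cor}
\begin{proof}
Let $\Gamma(\B_\bullet)_n$ be the stable $\infty$-category of Cartesian sections over
$\{0,\dots,n\} \subset \NN$. These form a tower under restriction. The functors
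$d^{n-k}: \B_n \to \B_k$, for $k \le n$, define a map out of a constant diagram. As in
\eqref{eq:product}, they induce a functor
\[
  \B_n \lra \Gamma(\B_\bullet)_n, \quad x \mapsto (d^nx \to \dots \to dx \to x).
\]
On the other side, restrict $X \in \Cc\Nc(\B_\bullet)_n$ to the chain
$\partial_0^n < \dots < \partial_0 < \id$. The result has the form
$0 \to \dots \to 0 \to X_{\partial_0} \to X_{\id}$. It is Cartesian because
$X_{\partial_0} \simeq dX_{\id}$ and $d^2 \simeq 0$. Both constructions commute strictly with the
differentials and with morphisms of complexes.

Evaluation at $n$ is an equivalence $\Gamma(\B_\bullet)_n \to \B_n$ by Lemma
\ref{lem:ext}\ref{ext:cart}. Its composites with our two functors are the identity and the
equivalence of Proposition \ref{prop:CN}. So both functors are equivalences. In particular, the
tower $\Gamma(\B_\bullet)$ is a complex.
\end{proof}

\subsection{The equivalence $\Nc \circ \Cc \simeq \id$}

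\subsubsection{The functor $\Gc$}

Let $\A_\bullet \in \St_{\DDelta}$. We write $\chi(\A_\bullet)$ and $\Lc(\A_\bullet)$ for the
constructions above applied to the tower $(\A_\bullet,d_0)$. This tower contains $\Cc(\A_\bullet)$
as a sequence of stable subcategories. Hence $\chi(\Cc(\A_\bullet))$ is a full subcategory of
$\chi(\A_\bullet)$, and $\Nc\Cc(\A_\bullet)_n$ is a stable subcategory of $\Lc(\A_\bullet)_n$.

The maps \eqref{eq:action} are natural in $k \in \NN^{\op}$. Applying $\chi$, and using
\eqref{eq:product} and \eqref{eq:rep}, we obtain a map
$\NN_{/[n]} \times \A_n \to \chi(\A_\bullet)$ over $\NN$, that is, a functor
\begin{equation}\label{eq:yoneda}
  \A_n \lra \Lc(\A_\bullet)_n, \quad a \mapsto \widetilde{a}, \qquad
  \widetilde{a}_\sigma = \sigma^*a.
\end{equation}
It is exact by \ref{S3}. The restriction $\widetilde{a}|E$ is Cartesian, since its edge is given by
the identity of $d_0a$.

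The functors \eqref{eq:yoneda} form a morphism in $\St_{\DDelta}$, natural in $\A_\bullet$. Indeed,
compatibility with the $2$-simplicial structure asks that two maps
\[
  \NN_{/[m]} \times \DDelta([m],[n]) \times \A_n \lra \chi(\A_\bullet)
\]
agree. They arise by applying $\chi$ to the two ways of composing
\[
  \DDelta([k],[m]) \times \DDelta([m],[n]) \times \A_n \lra \A_k,
\]
and these are equal by the associativity of \eqref{eq:action}.

We can now write down the analog of \eqref{eq:graph}.

\begin{defi}
Form the fiber product of simplicial sets
\[
  \A_n \times_{\Lc(\A_\bullet)_n} \Fun(\Delta^1,\Lc(\A_\bullet)_n),
\]
whose objects are pairs $(a, \phi: \widetilde{a} \to X)$. Let $\Gc(\A_\bullet)_n$ be the full
subcategory of pairs such that
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $X$ belongs to $\Nc\Cc(\A_\bullet)_n$;
\item\label{G2} for every $\sigma: [k] \to [n]$, the fiber of
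  $\phi_\sigma: \sigma^*a \to X_\sigma$ belongs to $\D_k$.
\end{enumerate}
\end{defi}

Evaluation at the source is a categorical fibration, so the fiber product is a homotopy pullback
along exact functors. It is therefore stable, with finite limits and colimits computed
componentwise. As $n$ varies, it inherits a $2$-simplicial structure from its three terms.
Conditions \ref{G1} and \ref{G2} define stable subcategories. They are preserved by morphisms in
$\St_{\DDelta}$, and by the functors $\alpha^*$, because
$(\alpha^*\phi)_\sigma = \phi_{\alpha\sigma}$. Thus $\Gc$ is an endofunctor of $\St_{\DDelta}$, and
the projections $p_1(a,\phi) = a$ and $p_2(a,\phi) = X$ are natural transformations
\[
  \id \overset{p_1}{\lla} \Gc \overset{p_2}{\lra} \Nc \circ \Cc.
\]

\begin{prop}\label{prop:graph}
The morphisms $\Cc(p_1)$ and $\Cc(p_2)$ are weak equivalences.
\end{prop}
\begin{proof}
A pair $(a,\phi: \widetilde{a} \to X)$ lies in $\Cc\Gc(\A_\bullet)_n$ if and only if
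$a \in \overline{\A}_n$, $X \in \Cc\Nc\Cc(\A_\bullet)_n$, and \ref{G2} holds. Fix
$a \in \overline{\A}_n$. Then $\widetilde{a}$ vanishes on $H$, and hence on $Q \setminus E$ by Lemma
\ref{lem:poset}\ref{poset:2}. Its values $a$ and $d_0a$ on $E$ are normalized. We claim that
\begin{equation}\label{eq:claim}
  (a,\phi) \in \Cc\Gc(\A_\bullet)_n \quad \Longleftrightarrow \quad
  \text{$\phi$ is a truncation to $Q$.}
\end{equation}

Suppose that $(a,\phi) \in \Cc\Gc(\A_\bullet)_n$. By Proposition \ref{prop:CN}, the section $X$ is
supported on $E \subset Q$. For $\sigma \in Q \setminus E$, the morphism $\phi_\sigma$ is a map
between zero objects. For $\sigma \in E$, its source and target are normalized, so its fiber lies in
$\overline{\A}_k \cap \D_k$ and vanishes by Lemma \ref{lem:orth}. Hence $\phi$ is a truncation to
$Q$.

Conversely, let $\phi$ be a truncation to $Q$. Then $X$ is supported on $E$, and
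$X|E \simeq \widetilde{a}|E$ is Cartesian with normalized values. Proposition \ref{prop:CN}, applied
to the complex $\Cc(\A_\bullet)$, gives $X \in \Cc\Nc\Cc(\A_\bullet)_n$. The fiber of $\phi_\sigma$
is zero for $\sigma \in E$. For $\sigma \notin E$ it is $\sigma^*a$, which is zero or degenerate by
Lemma \ref{lem:poset}\ref{poset:1}. So \ref{G2} holds, and \eqref{eq:claim} is proved.

By \eqref{eq:claim}, the functor $\Cc(p_1)_n$ is the pullback along
$\overline{\A}_n \to \Lc(\A_\bullet)_n$ of the trivial Kan fibration of Lemma
\ref{lem:ext}\ref{ext:trunc}. It is therefore an equivalence. Also by \eqref{eq:claim}, the maps
$\phi_{\id}: a \to X_{\id}$ form a natural equivalence from $\Cc(p_1)_n$ to the composite
\[
  \Cc\Gc(\A_\bullet)_n \xrightarrow{\;\Cc(p_2)_n\;} \Cc\Nc\Cc(\A_\bullet)_n
  \xrightarrow{\;X \mapsto X_{\id}\;} \overline{\A}_n.
\]
The second functor is an equivalence by Proposition \ref{prop:CN}, and so $\Cc(p_2)_n$ is one as
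well.
\end{proof}

\subsubsection{Conservativity of $\Cc$}

\begin{prop}\label{prop:cons}
Let $g: \A_\bullet \to \A'_\bullet$ be a morphism in $\St_{\DDelta}$. If $\Cc(g)$ is a weak
equivalence, then so is $g$.
\end{prop}
\begin{proof}
For $0 \le r \le n$, let $\A_{n,r} \subset \A_n$ be the stable subcategory of objects $a$ with
$d_ia \simeq 0$ for $r < i \le n$. Thus $\A_{n,0} = \overline{\A}_n$ and $\A_{n,n} = \A_n$. We prove
by induction on $r$ that $g: \A_{n,r} \to \A'_{n,r}$ is an equivalence for all $n \ge r$. The case
$r = 0$ is the hypothesis. For $1 \le r \le n$, put
\[
  \X = \A_{n,r}, \qquad \Y = \A_{n-1,r-1}, \qquad \K = \A_{n,r-1}, \qquad s = s_{r-1},
\]
and use primes for the corresponding subcategories of $\A'_\bullet$. By induction, $g$ induces
equivalences $\Y \simeq \Y'$ and $\K \simeq \K'$. For $i \ge r$, we have the simplicial identities
\[
  d_id_{r-1} = d_{r-1}d_{i+1}, \qquad d_id_r = d_rd_{i+1}, \qquad d_{i+1}s_{r-1} = s_{r-1}d_i.
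\]
They show that $d_{r-1}$ and $d_r$ map $\X$ to $\Y$, and that $s$ maps $\Y$ to $\X$. For
$x \in \X$, the functor $d_r$ inverts the counit $sd_rx \to x$, so the cofiber of the counit lies in
$\K$. Thus every object of $\X$ is an extension of an object of $\K$ by an object of $s(\Y)$, and
likewise in $\X'$.

To show that $g$ is fully faithful on $\X$, it therefore suffices to prove that
\[
  \map(x,y) \lra \map(gx,gy)
\]
is an equivalence when each of $x$ and $y$ lies in $s(\Y)$ or in $\K$. If both lie in $\K$, this
holds by induction. If $x \in s(\Y)$, apply $d_r$, and if $y \in s(\Y)$, apply $d_{r-1}$. In either
case, \eqref{eq:adj} identifies our map with the map induced by $g$ on a mapping spectrum of $\Y$,
which is an equivalence by induction.

The essential image of the fully faithful exact functor $g: \X \to \X'$ is closed under extensions.
It contains $s(\Y')$ and $\K'$, so it is all of $\X'$.
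\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:CN} and Propositions \ref{prop:graph} and \ref{prop:cons} provide natural weak
equivalences
\[
  \id \lra \Gamma \lla \Cc \circ \Nc
  \qquad \text{and} \qquad
  \id \lla \Gc \lra \Nc \circ \Cc
\]
of endofunctors of $\Ch_{\ge 0}(\St)$ and $\St_{\DDelta}$, respectively. By two-out-of-three,
$\Gamma$ and $\Gc$ preserve weak equivalences. Both diagrams therefore descend to the localizations,
where they give $\Cc \circ \Nc \simeq \id$ and $\Nc \circ \Cc \simeq \id$.
\end{proof}

\begin{rem}
The projector onto normalized chains can be recovered afterwards. Since $p_1$ is essentially
surjective, every $a \in \A_k$ admits a map to an object $\rho(a)$ of $\overline{\A}_k$ with fiber
in $\D_k$. By Lemma \ref{lem:orth}, this exhibits a left adjoint $\rho$ to the inclusion
$\overline{\A}_k \subset \A_k$. Condition \ref{G2} then says that the equivalence
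$\A_\bullet \simeq \Nc\Cc(\A_\bullet)$ sends $a$ to a section with values $\rho(\sigma^*a)$, as in
the classical formula for the unit.
\end{rem}

\end{document}
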